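\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\smallskip}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Is the Pantographic Bound the Threshold for Chaos\\ on the Elliptical Stadium?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptical stadium is obtained by cutting an ellipse with half axes $a>1$ and $1$ along its minor axis and inserting a rectangle of length $2h$.

For $a<\sqrt2$, Canale, Markarian, Oliffson Kamphorst and Pinto de Carvalho used the pantographic periodic orbits to find a lower bound $H(a)$ for the length needed to make the billiard chaotic. Numerical work has suggested that this bound is the true threshold.

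We show that the answer depends on $a$. If $3/2\le a^2<2$, the Lyapunov exponents are nonzero almost everywhere for every $h>H(a)$, so $H(a)$ is the exact threshold. If $1.3\le a^2\le1.4$, it is not: an orbit of period 12 carries elliptic islands above $H(a)$.
\end{abstract}

\section{Introduction}

The elliptical stadium is bounded by two half-ellipses, with half axes $a>1$ and $1$, and by two parallel segments of length $2h$. A particle moves freely inside it and is reflected at the boundary. Let $\ell$ be the arclength at an impact and $\beta$ the angle with the normal. The billiard map $T_{a,h}$ sends each pair $(\ell,\beta)$ to the next one and preserves the measure $\cos\beta\,d\beta\,d\ell$.

We call $T_{a,h}$ {\em chaotic} if its Lyapunov exponents are nonzero almost everywhere, and we put
$$h_*(a)=\inf\{h_0>0:\ T_{a,h}\mbox{ is chaotic for every }h>h_0\}.$$

Donnay \cite{don} proved that $h_*(a)$ is finite for $1<a<\sqrt2$ and asked for bounds on it. Markarian, Oliffson Kamphorst and Pinto de Carvalho \cite{mop} obtained $h_*(a)\le2a^2\sqrt{a^2-1}$ for $a^2<4-2\sqrt2$. Del Magno and Markarian \cite{dm} established the Bernoulli property in the same region.

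In the other direction, Canale, Markarian, Oliffson Kamphorst and Pinto de Carvalho \cite{cmop} studied the pantographic orbits, of period $4+2i$. The $i$-th one is elliptic for $h<h_i(a)$ and hyperbolic for $h>h_i(a)$, and they proposed $H(a)=\max_i h_i(a)$ as a lower bound for chaos. Oliffson Kamphorst and Pinto de Carvalho \cite{op} proved that islands do occur below $H(a)$. Whether the billiard is chaotic above $H(a)$ was left open. The simulations in \cite{cmop} and those of Lopac, Mrkonji\'c, Pavin and Radi\'c \cite{lop} pointed to a positive answer.

We prove that the answer is positive on one interval of values of $a$ and negative on another.

\begin{theorem}\label{A}
Let $3/2\le a^2<2$. Then $T_{a,h}$ is chaotic for every $h>H(a)$, and $h_*(a)=H(a)$.
\end{theorem}

\begin{theorem}\label{B}
Let $1.3\le a^2\le1.4$. Then $H(a)=\sqrt{a^2-1}$, and there is $\delta>0$ such that $T_{a,h}$ has an elliptic orbit of period 12 whenever $H(a)<h<H(a)+\delta$. For almost every such $h$, the Lyapunov exponents vanish on a set of positive measure around this orbit. In particular $h_*(a)>H(a)$.
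\end{theorem}

Theorem \ref{A} is proved with Wojtkowski's cone method \cite{woj}. For most visits to a half-ellipse we use the same focusing points as \cite{don,mop}. The new choice concerns visits with two impacts and a hyperbolic caustic. There we use the point where the incoming line meets the mirror image of the outgoing line. These points all lie in one convex region, whose boundary passes through the pantographic thresholds.

To produce islands we use the following theorem of Herman, proved in \cite{fk}. An elliptic fixed point of a smooth area-preserving map, with Diophantine rotation number, is accumulated by a positive measure set of invariant curves on which the map is smoothly conjugate to a rotation. Both exponents vanish on such curves. The idea of using Diophantine rotation numbers for the elliptical stadium appears in \cite{op}.

Section 2 places the numbers $h_i(a)$ on a concave curve. Section 3 proves Theorem \ref{A} and Section 4 proves Theorem \ref{B}. Section 5 collects some remarks.

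\section{The pantographic curve}

From now on $1<a<\sqrt2$ and $c=\sqrt{a^2-1}$. To each $\lambda\in(0,a^2]$ we attach
\begin{equation}\label{par}
s=\frac{\lambda}{a^2},\qquad b=c^2s<1,\qquad \xi=\frac{2s}{1-b}-1 .
\end{equation}
Since $\lambda=s+b$, we have
\begin{equation}\label{ids}
\lambda-1=\frac{(\xi-1)(1-b)}2=\frac{\xi-1}{\xi+1}\,s,\qquad
\xi-\lambda=\frac{(\xi-1)(1+b)}2 .
\end{equation}
As $\lambda$ increases from $1$ to $a^2$, $\xi$ increases from $1$ to $\xi_m=a^2/(2-a^2)$. On this interval put
$$e(\xi)=a\xi\sqrt{1-s},\qquad u(\xi)=(\xi-1)\sqrt s .$$
The function $u$ increases from $0$ to $u_m=\xi_m-1$. Hence the curve $(e(\xi),u(\xi))$ is a graph $e=g(u)$, with $g(0)=c$ and $g(u_m)=0$. Let $G=\max g$.

By \cite[Section 3]{cmop}, $h_i(a)$ is defined for the integers $0\le i<u_m$. It is determined by the following equations, where $0<y<1$:
$$2y(a^2y^2-1)=i(1-c^2y^2),\qquad
h_i=a\sqrt{1-y^2}\;\frac{2iy+1-c^2y^2}{(a^2+1)y^2-1}.$$
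Put $s=y^2$. The first equation becomes $i=u(\xi)$. In the second, the numerator of the fraction is then $\xi^2(1-b)$ and the denominator is $\xi(1-b)$. So $h_i(a)=g(i)$, and
\begin{equation}\label{H}
H(a)=\max\{g(i):\ i\in\mathbb Z,\ 0\le i\le u_m\}\ \ge\ c .
\end{equation}

\begin{lemma}\label{conc}
The function $g$ is concave. Hence the set
$${\cal K}=\{(e,u):\ 0\le u\le u_m,\ e\le g(u)\}$$
is convex.
\end{lemma}

\Proof
Write $s=\cos^2\eta$ with $0<\eta<\pi/2$, and $\zeta=1+\xi$. Then $2/\zeta=\sec^2\eta-c^2$, so the derivatives in $\eta$ are
$$\xi'=-\frac{\zeta^2\sin\eta}{\cos^3\eta},\qquad
\xi''=\frac{2\xi'^2}{\zeta}-\frac{\zeta^2(1+2\sin^2\eta)}{\cos^4\eta}.$$
From $e=a\xi\sin\eta$ and $u=(\xi-1)\cos\eta$ we get
$$\frac{e'u''-u'e''}{a}=\xi''(\xi-\sin^2\eta)-2\xi'^2-\xi'\sin\eta\cos\eta-\xi(\xi-1).$$
Since $\cos^2\eta\le\xi-\sin^2\eta<\zeta$, this is at most $-\zeta^2(1+\sin^2\eta)/\cos^2\eta$, which is negative. As $u'<0$, it follows that $g''=(u'e''-e'u'')/u'^3<0$.
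\qed

\begin{lemma}\label{HG}
If $a^2\le1.4$, then $H(a)=c$. If $a^2\ge3/2$, then $2H(a)\ge G+a^2/2$.
\end{lemma}

\Proof
Put $r=\xi/\xi_m$ and $W=2+c^2(1+\xi)$. Then $1-s=a^2(1-r)/W$, so
\begin{equation}\label{er}
e=a^2\xi_m\,r\sqrt{\frac{1-r}{W}},\qquad
e(2)^2=\frac{4a^2(3a^2-4)}{3a^2-1}\quad\mbox{if }\xi_m\ge2 .
\end{equation}
Note also that $u(\xi)=1$ means $\xi=1+s^{-1/2}$, which is at least $2$.

Let $a^2\le1.4$. Then $u_m<2$, so only $i=0$ and possibly $i=1$ occur in (\ref{H}). The inequality $e(2)<c$ is equivalent to $9a^4-12a^2-1<0$, which holds. By concavity $g(1)<c$ whenever $g(1)$ is defined.

Let $a^2\ge3/2$. By (\ref{er}),
$$\Big(\frac{a^2}{2G}\Big)^2\le\frac{a^2(3a^2-1)}{16(3a^2-4)},$$
and the right side decreases on $3/2\le a^2\le2$. Thus $a^2/2\le0.82\,G$, and $a^2/2\le0.69\,G$ if $a^2\ge8/5$. It is enough to show that $H\ge0.91\,G$ for $a^2\le8/5$ and that $H\ge0.86\,G$ for $a^2\ge8/5$.

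The function $W$ increases with $r$, while $W/r$ decreases. We compare $r$ with the point where $e$ is largest, using the first fact to its left and the second to its right. This gives
$$\frac eG\ \ge\ \min\Big\{\frac{3\sqrt3}{2}\,r\sqrt{1-r},\ 2\sqrt{r(1-r)}\Big\}.$$
The right side is concave in $r$. Its values at the endpoints show that it exceeds $0.91$ on $[0.5,0.7]$ and $0.86$ on $[0.45,0.75]$.

If $a^2\le8/5$, then $3\le\xi_m\le4$. At the point where $u=1$ we have $s\ge3/(3a^2-1)$, which is the value of $s$ at $\xi=2$. Hence $2\le\xi\le1+\sqrt{a^2-1/3}\le0.7\,\xi_m$. So $r\in[0.5,0.7]$ and $g(1)\ge0.91\,G$.

If $a^2\ge8/5$, then $\xi_m\ge4$. At $r=0.75$ we have $W\ge4a^2-2$, so $1-s\le1/11$ and $\sqrt s>0.95$. While $r$ runs over $[0.45,0.75]$, the function $u$ therefore grows by at least $0.3\,\xi_m\cdot0.95>1$. So it takes an integer value $i$ there, and $g(i)\ge0.86\,G$.
\qed

\section{Hyperbolicity above the pantographic bound}

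A {\em passage} is a maximal run of consecutive impacts on one half-ellipse. We place that half-ellipse at $x^2/a^2+y^2=1$, $x\ge0$, and discard the null set of orbits that hit a junction.

A passage has two {\em ends}: the incoming line, and the outgoing line run backwards. Both are regarded as full lines. After reflecting an end in the $x$-axis if necessary, its unit direction $(C,S)$ satisfies $C>0$ and $S\ge0$.

We write $[e,u]$ for the point $(-e,-u)$ and call $e$ its {\em depth}. An end has an equation $eS-uC=p$. Here $p/C\in(-1,1)$ is the height at which it crosses $x=0$. We locate points on it by $z=eC+uS$, so that $e=zC+pS$.

All the lines of a passage are tangent to one confocal caustic,
$$\frac{x^2}{a^2-\lambda}+\frac{y^2}{1-\lambda}=1,\qquad \lambda=1+c^2S^2-p^2 .$$
On an end with $p\ne0$, the tangency point has $z=c^2SC/p$. A passage with $\lambda>1$ has at most two impacts, because $a<\sqrt2$ \cite{don}. The same is true for $\lambda=1$, since every second line then goes through the focus $(-c,0)$.

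We describe a tangent vector by the transverse displacement $J$ of a nearby trajectory and by its derivative $J'$. Overall signs of matrices will be ignored. Free motion over a signed length $t$, and reflection at a half-ellipse, act by
$$F(t)=\mat1t01\qquad\mbox{and}\qquad\mat10{-2/d}1 .$$
Here $d$ is the radius of curvature times $\cos\beta$. The flat sides act trivially.

Suppose that $t_1,t_2>0$ and $1/t_1+1/t_2=2/d$. Then the matrix from the point at distance $t_1$ before an impact to the point at distance $t_2$ after it is
\begin{equation}\label{mirror}
\mat{t_2/t_1}0{2/d}{t_1/t_2}.
\end{equation}

Choose one point on each end of a passage. We call the pair {\em admissible} if the matrix from one point to the other has entries $m_{11},m_{21},m_{22}>0$ and $m_{12}\ge0$. Time reversal only exchanges $m_{11}$ and $m_{22}$, so the order of the ends does not matter.

\begin{lemma}\label{easy}
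A passage with one impact, or with $\lambda<1$, has an admissible pair whose depths are at most $a^2/2$.
\end{lemma}

\Proof
For one impact take $t_1=t_2=d$ in (\ref{mirror}). The two points are the projections of the center of curvature onto the ends. This center has $x\ge0$ and $|y|\le c^2$. So $z\le c^2S$, and $e\le c^2SC+CS\le a^2/2$.

For $\lambda<1$ take the tangency points with the caustic. The caustic is an ellipse inside the original one. So at each impact the neighboring tangency points lie at positive distances $t_1,t_2$, and these satisfy the mirror equation. The matrix of the passage is a product of matrices (\ref{mirror}), and the pair is admissible.

The depth is $e=(c^2C^2/p+p)S$, where $cS<|p|<C$. For $p<0$ it is not positive. For $p>0$ it is convex in $p$, so it is at most $\max\{c,a^2SC\}\le a^2/2$.
\qed

We turn to passages with two impacts. Write the impact points as
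$$P_1=(a\sin(\eta-\sigma),\,\cos(\eta-\sigma)),\qquad
P_2=(a\sin(\eta+\sigma),\,-\cos(\eta+\sigma)),$$
with $|\sigma|<\eta<\pi/2$. Let $s,b,\xi$ be given by (\ref{par}), and put
$$\tau=\sin^2\sigma,\quad R=1+c^2\tau,\quad \Lambda=1-b+2b\tau,\quad
\Pi=4b\cos^2\sigma+R(1-b)^2 .$$
Since $P_1-P_2=2\cos\eta\,(-a\sin\sigma,\cos\sigma)$, the formula for $\lambda$ gives $\cos^2\eta=sR$. So the chord has length $l=2R\sqrt s$.

At $P_j$ we have $d_j=\rho_j\sqrt s$, where $\rho_{1,2}=1+c^2\cos^2(\eta\mp\sigma)$. Expanding,
$$\rho_{1,2}=R(2-\Lambda)\pm2c^2\sin\eta\cos\eta\sin\sigma\cos\sigma,\qquad \rho_1\rho_2=R\,\Pi .$$
In particular $2l-d_1-d_2=l\Lambda$. Now take the point at distance $d_j/\Lambda+v_j$ from $P_j$ on each end. Multiplying the matrices, we find that the matrix between these points is
\begin{equation}\label{lens}
\mat{1+v_2/f}{v_1+v_2+v_1v_2/f}{1/f}{1+v_1/f},\qquad
f=\frac{d_1d_2}{2l\Lambda}=\frac{\sqrt s\,\Pi}{4\Lambda}.
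\end{equation}

The next lemma is an explicit form of a classical fact: lines of an elliptic billiard trajectory that are a fixed number of steps apart meet on a confocal conic.

\begin{lemma}\label{X}
Suppose that $\xi>0$, and put
$$e_X=a\xi\,\frac{\sin\eta}{\cos\sigma},\qquad u_X=(\xi-1)\frac{\cos\eta}{\cos\sigma},\qquad
X_{1,2}=(-e_X,\mp u_X).$$
The reflection of the chord at $P_j$ passes through $X_j$. The point $X_j$ lies before $P_j$, at distance $\sqrt s\,L_j$, where
$$L_{1,2}=\frac2{1-b}-R\mp\frac{\sin\eta\cos\eta\tan\sigma}{s}>0 .$$
If $\xi\neq1$, then
\begin{equation}\label{conic}
\frac{e_X^2}{c^2\xi^2}+\frac{u_X^2}{c^2(\xi^2-1)}=1 .
\end{equation}
\end{lemma}

\Proof
By symmetry it suffices to treat $P_1$. Put $\alpha=\eta-\sigma$. The vectors ${\bf n}=(a^{-1}\sin\alpha,\cos\alpha)$ and ${\bf t}=(a\cos\alpha,-\sin\alpha)$ are normal and tangent at $P_1$. Let $w$ be the unit direction of the reflected line, pointing towards $P_1$. The law of reflection gives
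$$w\cdot{\bf n}=\sqrt s,\qquad w\cdot{\bf t}=(\sin\eta+c^2\sin\sigma\cos\alpha)/\sqrt R .$$
We have
$$(P_1-X_1)\cdot{\bf n}=1+\xi-\frac{\cos\eta\cos\alpha}{\cos\sigma}=sL_1,$$
and this is positive because $\cos\eta<\cos\sigma$. So $V=P_1-X_1-\sqrt s\,L_1w$ has no normal component. For the tangential component,
\begin{align*}
\cos\eta\cos\sigma\;V\cdot{\bf t}
={}&(1+\xi)\big[a^2\sin\eta\cos\eta\cos\alpha-\sin\eta\cos\sigma-c^2\sin\sigma\cos\sigma\cos\alpha\big]\\
&-(\xi-1)\cos^2\eta\sin\alpha .
\end{align*}
Use the identities
$$\cos\sigma=\cos\eta\cos\alpha+\sin\eta\sin\alpha,\qquad
\sin\eta\cos\eta-\sin\sigma\cos\sigma=\sin\alpha\cos(\eta+\sigma).$$
They turn the bracket into $(a^2\cos^2\eta-R)\sin\alpha=R(\lambda-1)\sin\alpha$. The right side is then $R\sin\alpha\,[(1+\xi)(\lambda-1)-(\xi-1)s]$, which vanishes by (\ref{ids}). Hence $V=0$.

Finally, (\ref{ids}) gives
$$a^2\sin^2\eta+\frac{\xi-1}{\xi+1}\cos^2\eta=a^2-R=c^2\cos^2\sigma,$$
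which is (\ref{conic}).
\qed

\begin{proposition}\label{hard}
For a passage with two impacts and $\lambda\ge1$, the pair $X_1,X_2$ is admissible. Both ends have $S>0$. On each end the chosen point is $[e_X,u_X]$, and $(e_X,u_X)\in{\cal K}$.
\end{proposition}

\Proof
Here $\xi\ge1$. In (\ref{lens}), the points $X_j$ correspond to
$$v_{1,2}=\sqrt s\,\Big(L_{1,2}-\frac{\rho_{1,2}}{\Lambda}\Big)=\frac{\sqrt s}{\Lambda}\,(\bar v\mp\hat v),$$
where
$$\bar v=2c^2\xi\tau,\qquad \hat v=\frac{(1+b)\sin\eta\cos\eta\tan\sigma}{s}.$$
As $v_1+v_2\ge0$, the pair is admissible if $(f+v_1)(f+v_2)\ge f^2$. This inequality reads $\Pi\bar v/2+\bar v^2\ge\hat v^2$, that is,
\begin{equation}\label{key}
\tau\,c^2\xi\,(\Pi+4c^2\xi\tau)\ \ge\ \tau\,(1+b)^2R\,\frac{\sin^2\eta}{s\cos^2\sigma}.
\end{equation}
By (\ref{ids}),
$$\Pi+4c^2\xi\tau=(1+b)^2R+4c^2\tau(\xi-\lambda)\ge(1+b)^2R .$$
Since $\lambda\ge1$, we have $b\ge1-s$, and so $\sin^2\eta=1-s-b\tau\le(1-s)\cos^2\sigma$. Also $(1-s)/s\le c^2\le c^2\xi$. These three inequalities prove (\ref{key}).

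The chord meets the segment between the foci, so $P_1$ is above the $x$-axis and $P_2$ is below it. As $u_X\ge0$, the end through $X_1$ rises and the end through $X_2$ falls. After the latter is reflected, both have $S>0$ and both points are $[e_X,u_X]$.

If $\xi=1$, this point is $[c,0]$, and $(c,0)\in{\cal K}$. Let $\xi>1$. From $\sqrt s\le\cos\eta/\cos\sigma<1$ we get $u(\xi)\le u_X<u_m$. So $u_X=u(\xi')$ for some $\xi'\ge\xi$. By Lemma \ref{X} with $\sigma=0$, the point $(e(\xi'),u(\xi'))$ lies on the ellipse (\ref{conic}) with parameter $\xi'$. These ellipses grow with the parameter. Therefore $e_X\le e(\xi')=g(u_X)$.
\qed

\begin{proposition}\label{upper}
Let $1<a<\sqrt2$ and
$$h>\max\Big\{H(a),\ \frac{a^2}2,\ \frac G2+\frac{a^2}4\Big\}.$$
Then $T_{a,h}$ is chaotic.
\end{proposition}

\Proof
Give each passage the pair of Proposition \ref{hard} if it has two impacts and $\lambda\ge1$. Otherwise give it a pair from Lemma \ref{easy}.

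Consider the flight between two consecutive passages, and unfold the reflections at the flat sides. We may assume that the flight has direction $(C,S)$ with $C>0$ and $S\ge0$. We may also assume that it arrives at the half-ellipse centered at the origin. It then leaves a half-ellipse centered at $[2h,2i]$, for some integer $i$.

The point reflection in $Q=[h,i]$ exchanges these two half-ellipses. It carries the end of the earlier passage to a line parallel to the flight. Let $E$ and $\tilde E$ be the chosen points on the two parallel lines, and let $e$ and $\tilde e$ be their depths. The signed length of the flight between the chosen points is
$$t=(2h-e-\tilde e)/C .$$

We claim that $t>0$. Each depth is at most $\max\{G,a^2/2\}$. So if at least one point comes from Lemma \ref{easy}, the claim follows from the hypothesis on $h$.

Suppose that both points come from Proposition \ref{hard}, and let $M$ be their midpoint. The coordinates $(e,u)$ of $M$ lie in ${\cal K}$, by Lemma \ref{conc}. Both $M$ and $Q$ lie on the line halfway between the two parallel lines. Each of the two lines crosses the $x$-axis between the foci. So the middle line crosses it at a point $[e_0,0]$ with $|e_0|\le c<h$, and $(e_0,0)\in{\cal K}$.

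If $t\le0$, then $M$ has depth at least $h$, so $Q$ lies on the segment from $[e_0,0]$ to $M$. By convexity $(h,i)\in{\cal K}$. Then $h\le g(i)\le H(a)$ by (\ref{H}), a contradiction. This proves the claim.

Consequently, the matrix from the incoming chosen point of one passage to that of the next is $F(t)$, with $t>0$, times an admissible matrix. All its entries are positive.

At the first impact of each passage, take the cone of vectors that satisfy $JJ'\ge0$ at the incoming chosen point. At every other impact, take the forward image of the most recent such cone. This cone field is measurable and invariant, and it is strictly invariant from one passage to the next. Almost every orbit has infinitely many passages. By Wojtkowski's theorem \cite{woj}, an eventually strictly invariant measurable cone field for a billiard map gives nonzero exponents almost everywhere.
\qed

\smallskip\noindent{\bf Proof of Theorem \ref{A}: }
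Lemma \ref{HG} gives $H\ge G/2+a^2/4$. Since $G\ge H$, it also gives $H\ge a^2/2$. So the maximum in Proposition \ref{upper} is $H(a)$, and $h_*(a)\le H(a)$.

The reverse inequality holds for every $a<\sqrt2$. By \cite[Section 3]{cmop}, a pantographic orbit is elliptic for $h$ just below $H(a)$, and its rotation number is a nonconstant analytic function of $h$. This number is Diophantine for almost every such $h$, and then Herman's theorem shows that $T_{a,h}$ is not chaotic (see also \cite{op}).
\qed

\section{A higher lower bound for the chaotic zone}

In this section $1.3\le a^2\le1.4$. We construct a family of periodic orbits, indexed by a caustic parameter $\lambda<1$ for which $0<\xi\le0.594$. Put
$$y_0=\sqrt{1-\lambda},\qquad \omega=\frac{2\sqrt b\,\xi}{1+b}=\frac{2\sqrt b\,(2\lambda-1-b)}{1-b^2},$$
and define
\begin{equation}\label{data}
q=\frac{2\omega y_0}{1-\omega^2},\qquad p=\frac{(1+\omega^2)y_0}{1-\omega^2},\qquad
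S=\frac qc,\qquad C=\sqrt{1-S^2},
\end{equation}
\begin{equation}\label{pp}
\tilde p=(1-c^2S)\sqrt{\frac{1-S}{2+c^2(1-S)}},\qquad h(\lambda)=\frac{p+\tilde p}{2S}.
\end{equation}

\begin{proposition}\label{exist}
For $h=h(\lambda)$ the stadium has an orbit of period 12 that is symmetric in both axes and does not touch the flat sides or the junctions.
\end{proposition}

\Proof
Start on the vertical symmetry axis at height $-y_0$, and move horizontally to the right. In the coordinates of the right half-ellipse, the first impact is $P_2=(a\sqrt\lambda,-y_0)$. The reflected direction is $(-\xi,\sqrt{1-\xi^2})$. So the next chord of the ellipse has
\begin{equation}\label{chord}
R=\frac{a^2}{a^2-c^2\xi^2},\qquad \frac\tau R=\frac{\xi^2}{a^2},\qquad \frac{\cos^2\sigma}{R}=1-\xi^2 .
\end{equation}
It ends at a point $P_1$ with abscissa $\sqrt s\,(a^2-2R\xi)$. This abscissa is positive, because $a^2-c^2\xi^2\ge1.194>2\xi$.

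In Lemma \ref{X}, the point $X_2$ lies on the horizontal line, so $u_X=-y_0$. Put $\kappa=(1+b)^2/(4s)$. Since $1-\xi^2=4sy_0^2/(1-b)^2$, equation (\ref{conic}) gives
$$e_X^2=\kappa\xi^2,\qquad c\,e_X=\kappa\omega,\qquad c^2+y_0^2+e_X^2=\kappa(1+\omega^2).$$

The trajectory leaves $P_1$ along the tangent to the caustic from $X_1=(-e_X,y_0)$ that is not horizontal. This line satisfies $p=e_XS+y_0C$ and $p^2=y_0^2+c^2S^2$. Hence its slope is
$$\frac SC=\frac{2e_Xy_0}{c^2+y_0^2-e_X^2}.$$
The slope is positive and finite, since $\xi^2<1/2$. Substituting the values above gives (\ref{data}). The line leaves the half-ellipse at the height $p/C\in(0,1)$, so this passage has exactly two impacts.

Next consider a vertical chord whose endpoints have heights $\pm\sqrt{\tilde s}$. Its ends have vertical component $2a^2\tilde s/(1+c^2\tilde s)-1$. This equals $S$ when
$$\tilde s=\frac{1+S}{2+c^2(1-S)}.$$
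These ends then cross $x=0$ at the heights $\pm\tilde p/C$, because $\tilde p^{\,2}=1+c^2S^2-a^2\tilde s$.

For $h=h(\lambda)$, the trajectory descends by $2hS/C=(p+\tilde p)/C$ across the rectangle. So it enters the left half-ellipse along such an end. After its third impact it moves vertically, and it meets the horizontal axis at a right angle. Reflecting this arc in the two axes closes it into an orbit with 12 impacts.
\qed

We now linearize a quarter of the orbit. We run it from the midpoint of the vertical chord to the midpoint of the horizontal flight. Splitting it at the tangency points with the two caustics gives the matrix
$$N=F(h)\mat{p/y_0}0{1/f}{y_0/p}F(-\gamma)\mat m0{2/d}{1/m}.$$
The factors are as follows.

The rightmost factor is (\ref{mirror}) with $t_1=\sqrt{\tilde s}$. It has $d=\sqrt{\tilde s}\,(1+c^2\tilde s)>1/2$ and $m=(1+c^2\tilde s)/(1-c^2\tilde s)>1$.

On the oblique flight, the two tangency points have $z=c^2SC/\tilde p$ and $z=c^2SC/p$. The projections of the centers of the two half-ellipses onto the flight are $2hC$ apart. Hence
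$$\gamma=\frac{c^2SC}{\tilde p}+\frac{c^2SC}{p}-2hC=2hC\,\frac{q^2-p\tilde p}{p\tilde p}.$$

The next factor is lower triangular with positive diagonal, as in Lemma \ref{easy}. Reflections preserve both $\lambda$ and the area form on the space of lines. So they preserve the Hamiltonian vector field of $\lambda$, whose angular component is $\pm2p$. This gives the diagonal entries. The entry $1/f$ comes from (\ref{lens}), and (\ref{chord}) yields
$$\frac cf=\frac{\Upsilon}{1-\omega^2},\qquad
\Upsilon=\frac{4\sqrt b\,(1-b)}{s(1+b)^2}\Big(1+\frac{c^2\xi^3}{a^2}\Big).$$

Finally, the horizontal line touches its caustic at $x=0$, which gives the factor $F(h)$.

Put
$$A=\frac p{y_0}+\frac hf,\qquad B=\frac{hy_0}p-\gamma A,\qquad D=\frac{y_0}p-\frac\gamma f .$$
Then $AD-B/f=1$, and
\begin{equation}\label{N}
N=\mat{n_{11}}{n_{12}}{n_{21}}{n_{22}}=\mat{mA+2B/d}{B/m}{m/f+2D/d}{D/m}.
\end{equation}
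Let $\hat N$ be $N$ with its diagonal entries exchanged. By symmetry the monodromy is $(\hat NN)^2$, and ${\rm tr}\,\hat NN=4n_{11}n_{22}-2$. So the orbit is elliptic if $0<n_{11}n_{22}<1$ and $n_{11}n_{22}\ne1/2$.

\begin{proposition}\label{ell}
There is $\lambda_0\in(0.818,0.836)$ such that $h(\lambda_0)=c$, $h(\lambda)>c$ for $0.818\le\lambda<\lambda_0$, and $0<n_{11}n_{22}<1$ at $\lambda_0$.
\end{proposition}

\Proof
We work in the box $1.3\le a^2\le1.4$, $0.818\le\lambda\le0.836$. There
$$0.188<b<0.239,\quad 1.555<1/s<1.712,\quad 0.52<\xi<0.594,\quad 0.4049<y_0<0.427 .$$
The function $\sqrt b\,(1-b)/(1+b)^2$ lies between $0.242$ and $0.25$, and $1+c^2\xi^3/a^2$ lies between $1.032$ and $1.06$. Therefore
$$1.55<\Upsilon<1.82 .$$

{\em Step 1: $\omega$ and $q$ increase with $a$ and with $\lambda$.}
At fixed $\lambda$,
$$\partial_b\ln\omega\ \ge\ \frac1{2b}+2b-\frac1{0.636-b}.$$
The right side decreases in $b$ and is positive at $b=0.239$. Since $b=\lambda(1-a^{-2})$, both $\omega$ and $q$ increase with $a$. At fixed $a$ we have $\partial_\lambda\ln\omega\ge2/(2\lambda-1-b)>4$, while $\partial_\lambda\ln y_0>-3.1$. So both also increase with $\lambda$. To four decimals, their values at the corners are:
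\begin{center}
\begin{tabular}{c|cccc}
$(a^2,\lambda)$&$(1.3,\,0.818)$&$(1.4,\,0.818)$&$(1.3,\,0.836)$&$(1.4,\,0.836)$\\\hline
$\omega$&0.4030&0.4114&0.4371&0.4490\\
$q$&0.4105&0.4226&0.4377&0.4555
\end{tabular}
\end{center}

{\em Step 2: bounds involving $\tilde p$.}
Regard $\tilde p$ as a function of $(c,q)$ on the rectangle $0.3\le c^2\le0.4$, $0.41\le q\le0.456$. It decreases with $q$. It increases with $c$, because
$$\partial_c\ln\tilde p=\frac q{2c(c-q)}-\frac q{1-cq}-\frac{2c-q}{2(2+c^2-cq)}>1.4-0.7-0.3>0 .$$
Moreover,
$$\frac{2C}{\tilde p}=\frac{2\sqrt{2+c^2+2q/c-q^2}}{1-cq}.$$
This increases with $q$. The radicand exceeds $3.3$, so the logarithmic derivative in $c$ is at least $q-(q/c^2-c)/3.3$, which is positive. Evaluating at two corners of the rectangle gives
$$4.9<2C/\tilde p<5.36 .$$

{\em Step 3: the choice of $\lambda_0$.}
By (\ref{data}) and (\ref{pp}),
$$\frac{h(\lambda)}c=\frac{1+\omega^2}{4\omega}+\frac{\tilde p}{2q}.$$
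At $\lambda=0.818$ we have $\omega<0.412$ and $q<0.423$. We bound the second term by its value at $c^2=0.3$, $q=0.423$, and obtain
$$h/c>0.709+0.301>1 .$$
At any point of the box where $\omega\ge0.437$, the bound $y_0>0.4049$ gives $q>0.437$. We bound the second term by its value at $c^2=0.4$, $q=0.437$, and obtain
$$h/c<0.682+0.316<1 .$$
This applies in particular at $\lambda=0.836$. Let $\lambda_0$ be the smallest zero of $h-c$ in $[0.818,0.836]$. At $\lambda_0$ we have $0.4<\omega<0.437$.

{\em Step 4: stability at $\lambda_0$.}
Here $\tilde p=2q-p$, so
$$q^2-p\tilde p=(p-q)^2=y_0^2\,\frac{(1-\omega)^2}{(1+\omega)^2}.$$
Put
$$\Theta=\frac{2C}{\tilde p}\,\frac{y_0(1-\omega)}{(1+\omega)^3}.$$
Substituting into the definitions of $D$ and $B$ gives
$$D=\frac{y_0}p\,(1-\Theta\Upsilon),\qquad
B=\frac{cy_0}p\,\big(1-\Theta(1+\omega^2+\Upsilon)\big).$$
The previous steps give
$$0.376<4.9\cdot0.4049\cdot\frac{0.563}{1.437^3}<\Theta<5.36\cdot0.427\cdot\frac{0.6}{1.4^3}<0.501 .$$
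Therefore $\Theta\Upsilon<0.92$ and $\Theta(1+\omega^2+\Upsilon)>0.376\cdot2.71>1$. This means that $B<0<D$.

By (\ref{N}), $n_{12}<0$ and $n_{21},n_{22}>0$. So $n_{11}n_{22}=1+n_{12}n_{21}<1$.

It remains to check that $n_{11}>0$. We have $-B=f(1-AD)<f$. Since $c/f>1.55$, we also have $f<1/2$ and $A>2.5$. Hence $n_{11}>A-2f/d>2.5-2>0$.
\qed

\smallskip\noindent{\bf Proof of Theorem \ref{B}: }
By Lemma \ref{HG}, $H(a)=c$. The functions $h$ and $n_{11}n_{22}$ are analytic in $\lambda$ on the whole interval where $0<\xi<0.594$.

The product $n_{11}n_{22}$ is not constant. Indeed, as $\xi\to0$ we have $q\to0$, while $p\tilde p$ has a positive limit. So $\gamma$ becomes negative. Then all the entries of $N$ are positive, and $n_{11}n_{22}>1$.

By Proposition \ref{ell}, there is therefore $\varepsilon>0$ such that, for $\lambda_0-\varepsilon<\lambda<\lambda_0$, the orbit is elliptic and $h(\lambda)>c$. These values of $h$ cover an interval $(c,c+\delta)$.

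The rotation number is a nonconstant analytic function of $\lambda$. So it is Diophantine outside a null set of values of $\lambda$, and the image of this set under $h$ is also null. The map $T_{a,h}^{12}$ is analytic near the orbit, because the orbit avoids the junctions. Herman's theorem now gives the required set of positive measure.
\qed

\section{Final remarks}

The numerical case study of \cite{cmop} has $a=1.24$ and $H(a)\approx1.024$, and the billiard looks chaotic there at $h=1.05$. Since $1.24^2>3/2$, Theorem \ref{A} proves that its exponents are nonzero almost everywhere.

Theorem \ref{A} also gives the exact rate at which Donnay's threshold diverges. As $a\to\sqrt2$, formula (\ref{er}) shows that $e/\sqrt{\xi_m}\to2\sqrt{r(1-r)}$. At the same time, the values of $r$ for which $u$ is an integer become dense in $[0,1]$. Hence
$$h_*(a)=H(a)\sim\sqrt{\frac2{2-a^2}} .$$

The orbits of Section 4 can be written down explicitly. For $a^2=1.4$ and $\lambda=0.826$, the formulas give $h\approx0.6366$ and $n_{11}n_{22}\approx0.85$, whereas $H(a)\approx0.6325$. The excess over $H(a)$ is small, which may explain why the simulations did not reveal it.

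We have not proved ergodicity above $H(a)$. Nor have we found the exact value of $h_*(a)$ in the range of Theorem \ref{B}. There it is strictly larger than $H(a)$ and at most the bound of Proposition \ref{upper}. The change from $h_*>H$ to $h_*=H$ takes place between $a^2=1.4$ and $a^2=1.5$, and we have not located it.

\end{document}
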